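\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short justification of the linear sampling method\\ for a Robin cavity in a heat conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermography locates defects in a body from heat fluxes and temperatures on its surface. For a cavity with Robin boundary condition, Nakamura and Wang justified a linear sampling method and found the pointwise asymptotics of its indicator function. We give short proofs of both results. The sampling theorems follow by splitting one symmetric bilinear form between the cavity and its complement. The asymptotic formula, with the same constant and remainder, follows from a mirror source and the maximum principle. No layer potentials, boundary flattening, Green function bounds or contour integrals are used. The proofs apply in every dimension $n\ge2$ and to any bounded real impedance.
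\end{abstract}

\section{Introduction}

In active thermography one heats the surface of a body and records the surface temperature in order to detect hidden defects. Let the body be a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, and let the cavity be a nonempty open set $D$ with $\overline D\subset\Omega$. Both boundaries are of class $C^2$, and $\nu$ is the outer unit normal of $\Omega$ or of $D$. The conducting part $E:=\Omega\setminus\overline D$ is connected; this is stated in \cite{HNW} and is implicit in the unique continuation arguments of \cite{NW}. Write $X_T:=X\times(0,T)$ and $B:=\partial_\nu-\lambda$, where $\lambda\in L^\infty(\partial D)$ is real. A heat flux $g$ produces the temperature $u$ determined by
\begin{equation}\label{mp}
\left\{\begin{array}{ll}
(\partial_t-\Delta)u=0&\textrm{in }E_T,\\
Bu=0&\textrm{on }(\partial D)_T,\\
\partial_\nu u=g&\textrm{on }(\partial\Omega)_T,\\
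u=0&\textrm{at }t=0.
\end{array}\right.
\end{equation}
The aim is to find $D$ from the Neumann-to-Dirichlet map $\Lambda_D:g\mapsto u|_{(\partial\Omega)_T}$.

The linear sampling method of Colton and Kirsch \cite{CK} was carried over to insulated cavities in a heat conductor in \cite{HNW}, and a factorization method for such cavities is given in \cite{GNW}. The Robin case is due to Nakamura and Wang \cite{NW}, who studied it further in \cite{NW2}. The main results of \cite{NW} are the two halves of the sampling theorem (Theorems 3.4 and 3.6 there), which are refined by a pointwise asymptotic formula (Theorem 4.4 there). The sampling theorem is proved by layer potentials and an estimate of a negative Sobolev norm against a singular test function. The formula is proved by flattening the boundary, using Gaussian bounds for Green functions and their gradients, and evaluating a Fourier--Laplace integral along two contours. Comparison with a half-space is also classical in the theory of heat kernels; see \cite{Brown,FL} for the Neumann condition in Lipschitz domains and \cite{NRS} for the Robin condition on surfaces.

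We reprove all three theorems, together with the well-posedness of \eqref{mp}, without using any result of \cite{NW}. There are two simplifications.

(i) After time reversal of the test function, the problems in $\Omega$, $E$ and $D$ are given by symmetric forms satisfying $a_\Omega=a_E+a_D$. The factorization and density statements then take a few lines each, and blow-up is read off from one ball in $E$.

(ii) A source at distance $d$ from $\partial D$, added to its mirror image, satisfies the Robin condition up to $O(d^{-n})$. An exponential barrier shows that this defect changes the solution by only $O(\epsilon d^{-n})$ in time $\epsilon^2$. This is the whole proof of the asymptotic formula.

The individual tools are known. Symmetrization by convolution in time goes back to Gurtin \cite{Gurtin}, and time reversal is used for the cavity problem in \cite{GNW}. Lemma \ref{wp} is Kaplan's argument \cite{Kaplan}; see also \cite{AE}. Lemma \ref{runge} is the Lax--Malgrange duality proof of Runge approximation. Deriving blow-up from well-posedness and weak compactness is customary in scattering theory \cite{CC}. Reflected sources near a nonflat boundary appear in \cite{Brown,FL}. What we add is the arrangement (i) and the observation in (ii) that a supremum bound on the defect already gives the required remainder.

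Section \ref{FP} treats the forward problem and Section \ref{IP} the sampling theorem. Section \ref{asy} proves the asymptotic formula, and Section \ref{con} contains final comments.

\section{The variational method for the forward problem}\label{FP}

All functions are real, and a solution of the heat equation is called caloric. For $X=\Omega,E,D$ put
\begin{gather*}
\mathcal V(X):=L^2(\mathbb R;H^1(X))\cap H^{1/2}(\mathbb R;L^2(X)),\\
V(X):=\tilde H^{1,\frac12}(X_T)=\{U|_{t<T}:\ U\in\mathcal V(X),\ U=0\textrm{ for }t<0\},\\
Y:=H^{\frac12,\frac14}((\partial\Omega)_T),\qquad Y'=H^{-\frac12,-\frac14}((\partial\Omega)_T).
\end{gather*}
These are the spaces of \cite{NW}. Set $\check v(x,t):=v(x,T-t)$, and let $[g,v]$ be the duality pairing of $g\in Y'$ with $\check v|_{(\partial\Omega)_T}\in Y$. We use three standard facts.

\begin{itemize}
\item[(F1)] There are bounded extension operators from $V(D)$ and $V(E)$ to $V(\Omega)$. The trace maps from $V(\Omega)$ and $V(E)$ to $Y$ are bounded and onto \cite[Lemma 2.4]{Costabel}.
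\item[(F2)] If $u\in L^2(I;H^1(X))$ and $\partial_tu\in L^2(I;H^1(X)')$ on an interval $I$, then $u\in C(\overline I;L^2(X))$ and $\frac{d}{dt}\|u\|_{L^2}^2=2\langle\partial_tu,u\rangle$ \cite[\S25]{Wloka}. By mollification in time one also has $\frac{d}{dt}\|u_+\|_{L^2}^2=2\langle\partial_tu,u_+\rangle$, where $u_+:=\max(u,0)$.
\item[(F3)] Caloric distributions are smooth and analytic in $x$. They satisfy $|u(x,t)|\le Cr^{-(n+2)/2}\|u\|_{L^2(Z)}$ whenever $u$ is caloric in $Z=\{x':|x'-x|<r\}\times(t-r^2,t]$ \cite[\S2.3.3]{Evans}.
\end{itemize}

Define the spatial forms
\[
b_\Omega(\phi,\psi):=\int_\Omega\nabla\phi\cdot\nabla\psi,\quad
b_E(\phi,\psi):=\int_E\nabla\phi\cdot\nabla\psi+\int_{\partial D}\lambda\phi\psi,\quad
b_D(\phi,\psi):=\int_D\nabla\phi\cdot\nabla\psi-\int_{\partial D}\lambda\phi\psi.
\]
The trace inequality $\|\psi\|_{L^2(\partial X)}^2\le C\|\psi\|_{L^2(X)}\|\psi\|_{H^1(X)}$ gives $\sigma>0$ with
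\begin{equation}\label{garding}
b_X(\psi,\psi)+\sigma\|\psi\|_{L^2(X)}^2\ge\tfrac12\|\psi\|_{H^1(X)}^2.
\end{equation}
For $U,\Psi\in\mathcal V(X)$, and for $u,v\in V(X)$ extended beyond $t=T$ to elements of $\mathcal V(X)$, let
\[
A_X(U,\Psi):=\int_{\mathbb R}\big(\langle\partial_tU,\Psi\rangle+b_X(U,\Psi)\big)\,dt,\qquad a_X(u,v):=A_X(u,\check v).
\]
The term with $\partial_t$ is defined by Plancherel's formula, so both forms are bounded. In $a_X$ this term is the derivative at $t=T$ of the $C^1$ function $t\mapsto\int_0^t\int_Xu(x,\tau)v(x,t-\tau)\,dx\,d\tau$. Hence $a_X$ does not depend on the extensions, and
\begin{equation}\label{split}
a_X(u,v)=a_X(v,u),\qquad a_\Omega=a_E+a_D\ \textrm{ on }V(\Omega)\times V(\Omega).
\end{equation}
For caloric $u$, Green's formula reads
\begin{equation}\label{green}
a_D(u,v)=\int_{(\partial D)_T}Bu\;\check v,\qquad
a_E(u,v)=[\partial_\nu u,v]-\int_{(\partial D)_T}Bu\;\check v.
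\end{equation}
As usual, it defines the normal derivatives when $u$ is not smooth. Thus \eqref{mp} means that $u\in V(E)$ and $a_E(u,\cdot)=[g,\cdot\,]$.

\begin{lemma}\label{wp}
For each $\ell\in V(X)'$ there is exactly one $u\in V(X)$ with $a_X(u,\cdot)=\ell$, and $\|u\|_{V(X)}\le C\|\ell\|$.
\end{lemma}
{\bf Proof.} Multiplying $u$ and $v$ by $e^{\sigma t}$ adds $\sigma(\cdot,\cdot)_{L^2}$ to $b_X$, up to an overall factor $e^{\sigma T}$. So we may assume that $b_X$ is coercive.

Suppose that $A_X(U,\Psi)=0$ for all $\Psi$ supported in $\{t<t_1\}$. By (F2), $\|U(t)\|_{L^2}^2$ is nonincreasing on $(-\infty,t_1)$. It is also integrable, so $U=0$ for $t<t_1$. Taking $t_1=T$ gives uniqueness.

Let $\mathcal H$ be the Fourier multiplier $i\,\mathrm{sgn}\,\omega$ in time. It is real and skew-adjoint, and $b_X$ is symmetric. Therefore
\[
A_X(U,U+\mathcal HU)=\big\||\partial_t|^{1/2}U\big\|_{L^2}^2+\int_{\mathbb R}b_X(U,U)\,dt\ge c\|U\|_{\mathcal V(X)}^2.
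\]
Extend $\ell$ to $\mathcal V(X)|_{t<T}$ by the Hahn--Banach theorem. Since $I+\mathcal H$ is invertible, the Lax--Milgram lemma gives $U$ with $\|U\|_{\mathcal V(X)}\le C\|\ell\|$ and $A_X(U,\Psi)=\ell(\check\Psi|_{t<T})$ for all $\Psi$. The right side vanishes when $\Psi$ is supported in $\{t<0\}$. Hence $U=0$ for $t<0$, and $u:=U|_{t<T}$ is the solution. \hfill$\Box$

\bigskip
For $g\in Y'$ define $u_D^g\in V(E)$ and $u^g\in V(\Omega)$ by
\[
a_E(u_D^g,\cdot)=[g,\cdot\,],\qquad a_\Omega(u^g,\cdot)=[g,\cdot\,].
\]
In particular \eqref{mp} is well posed, which is \cite[Theorem 2.1]{NW}. The traces of $u_D^g$ and $u^g$ on $(\partial\Omega)_T$ define bounded operators $\Lambda_D,\Lambda_\emptyset:Y'\to Y$.

\section{The sampling method for the inverse problem}\label{IP}

Fix $s\in(0,T)$, and write $d(y):=\mathrm{dist}(y,\partial D)$. Let
\[
\Gamma_y(x,t):=(4\pi(t-s))^{-n/2}\exp\Big(-\frac{|x-y|^2}{4(t-s)}\Big)\quad(t>s),\qquad \Gamma_y(x,t):=0\quad(t\le s).
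\]
We need the following objects.
\begin{itemize}
\item The bounded operators $F:=\Lambda_D-\Lambda_\emptyset:Y'\to Y$ and $S:Y'\to V(D)$, $Sg:=u^g|_{D_T}$.
\item For $y\in\Omega$, the Neumann Green function $\Gamma_y^0=\Gamma_y+Q_y$ of $\Omega_T$. Here $Q_y:=u^g$ with $g=-\partial_\nu\Gamma_y|_{(\partial\Omega)_T}$. Note that $\|Q_y\|_{V(\Omega)}\le C$ for $y\in\overline D$.
\item For $y\in D$, the reflected solution $R_y\in V(D)$, which is caloric and satisfies $BR_y=-B\Gamma_y$:
\begin{equation}\label{R}
a_D(R_y,\phi)=-\int_{(\partial D)_T}B\Gamma_y\;\check\phi,\qquad\phi\in V(D).
\end{equation}
The reflected solution of $\Gamma_y^0$ is then $\bar\Gamma_y:=R_y-Q_y$.
\end{itemize}
The method solves $Fg=\Gamma_y^0|_{(\partial\Omega)_T}$ approximately and takes $Sg$ as the indicator function.

We use unique continuation in this form: a caloric function in $E_T$, or in $(E\setminus\{y\})_T$, vanishes if its Dirichlet and Neumann data on $(\partial\Omega)_T$ vanish. Indeed, its extension by zero across $\partial\Omega$ is caloric, hence analytic in $x$, and $E\setminus\{y\}$ is connected.

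Call a pair $(w,v)\in V(E)\times V(D)$ \emph{matched} if
\begin{equation}\label{match}
a_E(w,\phi)=a_D(v,\phi)\quad\textrm{for all }\phi\in V(\Omega).
\end{equation}
Matched pairs form a closed linear subspace. Test functions vanishing in $D_T$ show that $w$ is caloric and that $\partial_\nu w=0$ on $(\partial\Omega)_T$.

\begin{lemma}\label{pairs}
Matched pairs satisfy $\|w\|_{V(E)}\le C\|v\|_{V(D)}$. The pairs $(u_D^g-u^g,Sg)$ for $g\in Y'$ and $(\Gamma_y^0,\bar\Gamma_y)$ for $y\in D$ are matched.
\end{lemma}
{\bf Proof.} By \eqref{match} and (F1), the functional $a_E(w,\cdot)$ on $V(E)$ has norm at most $C\|v\|_{V(D)}$. Lemma \ref{wp} gives the estimate. By \eqref{split},
\[
a_E(u_D^g-u^g,\phi)=a_\Omega(u^g,\phi)-a_E(u^g,\phi)=a_D(Sg,\phi).
\]
By \eqref{green} and \eqref{R}, $a_E(\Gamma_y,\phi)=-a_\Omega(Q_y,\phi)+a_D(R_y,\phi)$. Adding $a_E(Q_y,\phi)$ gives $a_E(\Gamma_y^0,\phi)=a_D(\bar\Gamma_y,\phi)$. \hfill$\Box$

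\begin{lemma}\label{runge}
If $(w,v)$ is matched, then $v$ lies in the closure of the range of $S$.
\end{lemma}
{\bf Proof.} Let $\ell\in V(D)'$ vanish on the range of $S$. We must show that $\ell(v)=0$. Take $p\in V(\Omega)$ with $a_\Omega(p,\phi)=\ell(\phi|_{D_T})$ for all $\phi$. Then $p$ is caloric in $E_T$, and $\partial_\nu p=0$ on $(\partial\Omega)_T$. Its trace there vanishes too, because $[g,p]=a_\Omega(u^g,p)=\ell(Sg)=0$ for all $g$. Hence $p=0$ in $E_T$. Extending $v$ to $V(\Omega)$, we get from \eqref{split} and \eqref{match}
\[
\ell(v)=a_\Omega(p,v)=a_D(v,p)=a_E(w,p)=0.\tag*{$\Box$}
\]

\begin{lemma}\label{dense}
The range of $F$ is dense in $Y$.
\end{lemma}
{\bf Proof.} The expression $[f,Fg]=a_E(u_D^f,u_D^g)-a_\Omega(u^f,u^g)$ is symmetric in $f$ and $g$, so it suffices to prove that $F$ is injective. If $Fg=0$, then $u_D^g-u^g=0$ in $E_T$ by unique continuation. Now \eqref{match} gives $a_D(Sg,\cdot)=0$, so $Sg=0$ by Lemma \ref{wp}. By analyticity $u^g=0$ in $\Omega_T$, and thus $g=0$. \hfill$\Box$

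\begin{lemma}\label{sing}
If $y\in D$ is close to $\partial D$, then $\|\nabla\Gamma_y\|_{L^2(E_T)}\ge c\,d(y)^{-n/2}$. If $y\in\Omega\setminus D$, this norm is infinite.
\end{lemma}
{\bf Proof.} Suppose that $2r^2<T-s$ and that $E$ contains a ball of radius $r$ centered at distance $3r$ from $y$. On this ball $|\nabla\Gamma_y|\ge cr^{-n-1}$ for $r^2<t-s<2r^2$. Hence $\|\nabla\Gamma_y\|_{L^2(E_T)}^2\ge cr^{-n}$. If $y\in D$ is close to $\partial D$, such a ball exists with $r=d(y)$, centered on the normal line through $y$. If $y\in\Omega\setminus D$, one exists for every small $r$. \hfill$\Box$

\bigskip
The next two theorems contain Theorems 3.4 and 3.6 of \cite{NW}.

\begin{theorem}\label{inside}
Let $\varepsilon>0$. For each $y\in D$ there is $g^y\in Y'$ such that
\begin{equation}\label{choice}
\|Fg^y-\Gamma_y^0\|_Y<\varepsilon,\qquad\|Sg^y-\bar\Gamma_y\|_{V(D)}<\varepsilon.
\end{equation}
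For any such family, and for $y$ close to $\partial D$,
\[
C\|g^y\|_{Y'}\ge\|Sg^y\|_{V(D)}\ge c\,d(y)^{-n/2}.
\]
In particular both norms tend to infinity as $y\to\partial D$.
\end{theorem}
{\bf Proof.} Apply Lemma \ref{pairs} to the difference of its two pairs and take traces. This gives
\[
\|Fg-\Gamma_y^0\|_Y\le C\|Sg-\bar\Gamma_y\|_{V(D)}.
\]
By Lemma \ref{runge} the right side can be made arbitrarily small, which proves \eqref{choice}. Lemma \ref{pairs} also gives
\[
\|\nabla\Gamma_y\|_{L^2(E_T)}\le C\big(\|\Gamma_y^0\|_{V(E)}+1\big)\le C\big(\|Sg^y\|_{V(D)}+\varepsilon+1\big).
\]
Lemma \ref{sing} and the boundedness of $S$ finish the proof. \hfill$\Box$

\begin{theorem}\label{outside}
Let $y\in\Omega\setminus D$. For each $\delta>0$ there is $g_\delta\in Y'$ with $\|Fg_\delta-\Gamma_y^0\|_Y<\delta$. For any such family,
\[
\lim_{\delta\to0}\|g_\delta\|_{Y'}=\lim_{\delta\to0}\|Sg_\delta\|_{V(D)}=\infty.
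\]
\end{theorem}
{\bf Proof.} Existence follows from Lemma \ref{dense}. Suppose that $Sg_\delta$ is bounded along a sequence $\delta\to0$. By Lemma \ref{pairs}, a subsequence of the pairs $(u_D^{g_\delta}-u^{g_\delta},Sg_\delta)$ converges weakly to a matched pair $(w,v)$. On $(\partial\Omega)_T$ we have $w=\lim Fg_\delta=\Gamma_y^0$ and $\partial_\nu w=0=\partial_\nu\Gamma_y^0$. By unique continuation $\Gamma_y=w-Q_y$ in $(E\setminus\{y\})_T$, contrary to Lemma \ref{sing}. Thus $\|Sg_\delta\|_{V(D)}\to\infty$, and $\|g_\delta\|_{Y'}\to\infty$ since $S$ is bounded. \hfill$\Box$

\section{Short time asymptotics of the indicator function}\label{asy}

Up to Theorem \ref{main}, this section uses only the definitions from Section \ref{IP}. Since $\partial D$ is compact and $C^2$, there is $\kappa>0$ with
\begin{equation}\label{geom}
|(x-z)\cdot\nu(z)|\le\kappa|x-z|^2,\qquad x,z\in\partial D.
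\end{equation}
The signed distance to $\partial D$ is $C^2$ in a tubular neighborhood \cite[Lemma 14.16]{GT}. Fix $d_0\in(0,1/(4\kappa)]$ smaller than the radius of this neighborhood. Fix also $\rho\in C^2(\overline D)$ with $\rho\le0$ in $D$ and $\rho=-d$ near $\partial D$. A point $y\in D$ with $d(y)\le d_0$ has a unique nearest point $z\in\partial D$, and its mirror image $y^*:=2z-y$ lies outside $\overline D$.

\begin{lemma}\label{defect}
If $y\in D$ and $d:=d(y)\le d_0$, then $|B(\Gamma_y+\Gamma_{y^*})|\le Cd^{-n}$ on $(\partial D)_T$.
\end{lemma}
{\bf Proof.} After a rigid motion and a time shift, $z=0$, $\nu(z)=e_n$ and $s=0$. For $t>0$,
\[
U:=\Gamma_y+\Gamma_{y^*}=2(4\pi t)^{-n/2}e^{-q/4}\cosh\frac{d\,x_n}{2t},\qquad q:=\frac{|x|^2+d^2}{t}.
\]
Hence, on $\partial D$,
\[
BU=\Big(-\frac{x\cdot\nu(x)}{2t}+\frac{d\,\nu_n(x)}{2t}\tanh\frac{d\,x_n}{2t}-\lambda\Big)U.
\]
By \eqref{geom}, both $|x\cdot\nu(x)|$ and $|x_n|$ are at most $\kappa|x|^2$. Since $|\tanh a|\le|a|$, the bracket is bounded by $C(1+q)^2$. Moreover $d|x_n|/(2t)\le q/8$ and $t^{-1}\le q/d^2$. Therefore
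\[
|BU|\le Cd^{-n}q^{n/2}(1+q)^2e^{-q/8}\le Cd^{-n}.\tag*{$\Box$}
\]

\begin{lemma}\label{barrier}
Let $P\in V(D)$ be caloric with $BP=h$, where $|h|\le m$ and $h=0$ for $t<s$. There are constants $C,\epsilon_0>0$, independent of $h$ and $m$, such that
\[
|P(x,s+\epsilon^2)|\le Cm\epsilon,\qquad x\in D,\quad0<\epsilon\le\epsilon_0.
\]
\end{lemma}
{\bf Proof.} Choose $\epsilon_0\le1$ with $2\epsilon_0\|\lambda\|_\infty\le1$ and $s+\epsilon_0^2<T$. Put $K:=\max(|\nabla\rho|^2+|\Delta\rho|)$ and
\[
\beta(x,t):=2m\epsilon\exp\Big(\frac{\rho(x)}{\epsilon}+\frac{K(t-s)}{\epsilon^2}\Big).
\]
Since $\rho=0$ and $\partial_\nu\rho=1$ on $\partial D$, we have
\[
(\partial_t-\Delta)\beta=\epsilon^{-2}\big(K-|\nabla\rho|^2-\epsilon\Delta\rho\big)\beta\ge0,\qquad
B\beta=(\epsilon^{-1}-\lambda)\beta\ge\frac{\beta}{2\epsilon}\ge|h|.
\]
The weak equation for $P$ says that $\langle\partial_tP,\psi\rangle+b_D(P,\psi)=\int_{\partial D}h\psi$ for $\psi\in H^1(D)$ and almost every $t<T$. So (F2) applies, and $P(0)=0$. Testing the resulting inequality for $\zeta:=\pm P-\beta$ with $\zeta_+$ and using \eqref{garding}, we obtain
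\[
\frac12\frac{d}{dt}\|\zeta_+\|_{L^2(D)}^2\le-b_D(\zeta_+,\zeta_+)\le\sigma\|\zeta_+\|_{L^2(D)}^2,\qquad\zeta_+(0)=0.
\]
Hence $\zeta_+=0$, that is, $|P|\le\beta$. At $t=s+\epsilon^2$ we have $\beta\le2e^Km\epsilon$. \hfill$\Box$

\begin{theorem}\label{main}
For $x,y\in D$ with $d(y)\le d_0$, and for $0<\epsilon\le\epsilon_0$,
\begin{equation}\label{image}
|R_y(x,s+\epsilon^2)-\Gamma_{y^*}(x,s+\epsilon^2)|\le C\epsilon\,d(y)^{-n}.
\end{equation}
In particular, if $d(y)=\epsilon/2+O(\epsilon^2)$, then
\begin{equation}\label{final}
R_y(y,s+\epsilon^2)=\frac{\epsilon^{-n}}{(4\pi)^{n/2}e^{1/4}}+O(\epsilon^{1-n})\quad\textrm{as }\epsilon\to0.
\end{equation}
\end{theorem}
{\bf Proof.} The function $P:=R_y-\Gamma_{y^*}\in V(D)$ is caloric, and $BP=-B(\Gamma_y+\Gamma_{y^*})$. Lemmas \ref{defect} and \ref{barrier} give \eqref{image}. Since $\Gamma_{y^*}(y,s+\epsilon^2)=(4\pi\epsilon^2)^{-n/2}e^{-d(y)^2/\epsilon^2}$, \eqref{final} follows. \hfill$\Box$

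\begin{remark}\rm
Theorem 4.4 of \cite{NW} is written for $n=3$ in a chart $\eta=\Phi(y)$ that flattens $\partial D$ near $0\in\partial D$, with $\nu(0)=e_3$, $\Phi(0)=0$ and $\nabla\Phi(0)=I$. The point satisfies $\eta_3=-\epsilon/2$ and, as specified in Lemma 4.1 there, $|\eta|\le c\epsilon$. Then $y=\eta+O(\epsilon^2)$, so $d(y)=-y_3+O(|y|^2)=\epsilon/2+O(\epsilon^2)$. Thus \eqref{final} gives the value $\epsilon^{-3}/(8e^{1/4}\pi^{3/2})+O(\epsilon^{-2})$ asserted in that theorem.
\end{remark}

It remains to pass from the reflected solution to the indicator function, as in \cite[Remark 4.5]{NW}.

\begin{corollary}
Let $g^y$ satisfy \eqref{choice} with a fixed $\varepsilon$. Then \eqref{final} holds with $Sg^y$ in place of $R_y$.
\end{corollary}
{\bf Proof.} The function $v:=Sg^y-R_y=(Sg^y-\bar\Gamma_y)-Q_y$ is caloric in $D\times(-\infty,T)$ and bounded in $V(D)$ uniformly in $y$. Let $z\in\partial D$ be nearest to $y$. Applying (F3) to $v$ and $\nabla v$ gives
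\[
|v(z-d_0\nu(z),t)|\le C,\qquad|\nabla v(z-r\nu(z),t)|\le Cr^{-n/2-1}\quad(0<r\le d_0).
\]
Integration over $d(y)\le r\le d_0$ yields $|v(y,t)|\le Cd(y)^{-n/2}$. This is $O(\epsilon^{1-n})$ because $n\ge2$. \hfill$\Box$

\section{Concluding remarks}\label{con}

The results of \cite{NW} have been recovered in the original spaces and for $C^2$ boundaries. The shorter proofs give slightly more. The impedance needs neither smoothness nor a sign, Theorem \ref{inside} includes a rate, and Theorem \ref{outside} applies to every family whose discrepancy tends to zero. The estimate \eqref{image} is uniform in $x\in D$. As in \cite{NW}, the fluxes in \eqref{choice} come from an existence argument that involves $D$. We do not claim that a given regularization scheme selects them.

\end{document}
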